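\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,float}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}

\title{\textbf{Reaching the Oracle Threshold: Scheduled Greedy for Constrained $k$-Submodular Maximization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
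A $k$-submodular function evaluates selections in which every chosen element carries one of $k$ labels. For non-monotone maximization with $k\ge2$, the best known ratios are $0.48$ under a matroid constraint and $1/2$ under a cardinality or knapsack constraint. We give a randomized polynomial-time algorithm for an arbitrary matroid with ratio $1/2$ for $k=2$, $\rho_*\approx0.536$ for $3\le k\le7$, and $k/(2k-1)$ for $k\ge8$. For monotone functions its ratio is $\min\{1-1/\mathrm e,\,k/(2k-1)\}$. A constant number of additional knapsack constraints costs only an arbitrarily small $\eps$.

The algorithm assumes only $f(\zero)\ge0$, and under this assumption every one of these ratios is optimal in the value-oracle model. For nonnegative functions they remain optimal, except possibly in the non-monotone cases $3\le k\le7$. For nonnegative functions with $k=3$, we show that the value $k/(2k-1)=3/5$ is unattainable.

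\medskip\noindent\textbf{Keywords:} $k$-submodular maximization; Matroid constraints; Approximation algorithms; Oracle lower bounds.
\end{abstract}

\section{Introduction}
Let $V$ be a set of $n$ elements and let $[k]=\{1,\dots,k\}$, where $k\ge2$. Submodular functions model diminishing returns when elements are selected. The $k$-submodular functions of Huber and Kolmogorov~\cite{HK} do the same when the selected elements must also be labeled.

\begin{definition}
An \emph{assignment} is a vector $\mathbf s\in\{0,1,\dots,k\}^V$, with support $\supp(\mathbf s)=\{e:s_e\ne0\}$. The assignment $\mathbf s\sqcap\mathbf t$ keeps the labels on which $\mathbf s$ and $\mathbf t$ agree and is zero elsewhere. The assignment $\mathbf s\sqcup\mathbf t$ labels $e$ with $i\in[k]$ if $i$ is the only nonzero value among $s_e,t_e$, and is zero elsewhere. A real function $f$ on assignments is \emph{$k$-submodular} if, for all $\mathbf s,\mathbf t$,
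\[
f(\mathbf s)+f(\mathbf t)\ge f(\mathbf s\sqcap\mathbf t)+f(\mathbf s\sqcup\mathbf t).
\]
\end{definition}

Write $\mathbf s\preceq\mathbf t$ if $\mathbf t$ keeps every nonzero label of $\mathbf s$, and call $f$ \emph{monotone} if it is nondecreasing in this order. The task is to maximize $f$ over assignments whose support satisfies a given constraint. We denote the optimal value by $\OPT$. We always assume $f(\zero)\ge0$, but allow other values to be negative, so our algorithms cover the usual nonnegative setting.

Without constraints, Iwata, Tanigawa, and Yoshida~\cite{ITY} obtained the ratio $1/2$ in general and $k/(2k-1)$ for monotone functions. Oshima~\cite{Osh} improved the former for $k\ge3$, and Aggarwal~\cite{Agg} raised it to $k/(2k-1)-\eps$ for $k\ge5$. Chen~\cite{Chen} proved that no algorithm beats $k/(2k-1)$, even for monotone functions.

Under constraints, the known monotone guarantees are $1/2$ or $1/2-\eps$~\cite{OY,Sak,ZHW}. For non-monotone functions, Chen, Chen, Gao, Jiang, Wang, and Yang~\cite{Top2} obtained $\sqrt2-1$ for a matroid and $1/2$ for a cardinality or knapsack constraint. They asked for a better matroid ratio and for the limits at fixed $k\ge3$. Aggarwal~\cite{Agg} improved the matroid ratio to about $0.4456$ for $k=2$ and $0.4541$ for $k\ge3$, with larger values when the constraint is loose. Wang, Wang, and Yang~\cite{WWY} then reached $0.48$. For several knapsacks, $1/2-\eps$ is known~\cite{CGJY}. These results leave the following question.

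\emph{Can $1/2$ be reached under every matroid constraint, and what is the best ratio for each $k$?}

Let $\rho_*\in(0.536,0.537)$ be the root in $(0,1)$ of $-2\ln(1-\rho)-\rho=1$. Note that $8/15<\rho_*<7/13$. Define
\[
\alpha_k=\begin{cases}1/2,&k=2,\\ \rho_*,&3\le k\le7,\\ k/(2k-1),&k\ge8,\end{cases}
\qquad
\alpha_k^{\mon}=\min\Bigl\{1-\frac1{\mathrm e},\ \frac{k}{2k-1}\Bigr\}.
\]

\begin{theorem}[Guarantees, informal]\label{thm:main}
For $k$-submodular functions with $f(\zero)\ge0$, randomized polynomial-time algorithms achieve:
\begin{enumerate}
\item the ratio $\alpha_k$ under a matroid constraint;
\item the ratio $\alpha_k-\eps$ under a matroid together with $d$ knapsack constraints, for fixed $d$ and $\eps>0$.
\end{enumerate}
For monotone functions, $\alpha_k$ can be replaced by $\alpha_k^{\mon}$.
\end{theorem}

\begin{theorem}[Tightness, informal]\label{thm:tight}
For every $k\ge2$, improving $\alpha_k$ or $\alpha_k^{\mon}$ by a constant takes exponentially many value queries, already under a cardinality constraint. The hard functions are nonnegative, except for those that give the bound $\rho_*$. For nonnegative functions, no ratio above $2^{2/3}-1<3/5$ is possible for any $k\ge2$.
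\end{theorem}

Thus the threshold is determined for every $k$ in the monotone class and in the class $f(\zero)\ge0$. We do not determine it for nonnegative non-monotone functions with $3\le k\le7$. Table~\ref{tab} lists the bounds for nonnegative functions.

\begin{table}[t]
\centering
\caption{Worst-case ratios for nonnegative functions. Our knapsack guarantees lose an additive $\eps$.}\label{tab}
\small
\begin{tabular}{@{}llcccc@{}}
\toprule
Objective & Labels & Previous & Previous & This work & Upper bound\\
& & (matroid) & (cardinality, knapsack) & &\\
\midrule
Non-monotone & $k=2$ & $0.48$~\cite{WWY} & $1/2$~\cite{Top2} & $\mathbf{1/2}$ & $1/2$\\
& $k=3$ & $0.48$ & $1/2$ & $\boldsymbol{\rho_*}$ & $2^{2/3}-1\approx0.587$\\
& $4\le k\le7$ & $0.48$ & $1/2$ & $\boldsymbol{\rho_*}$ & $k/(2k-1)$\\
& $k\ge8$ & $0.48$ & $1/2$ & $\boldsymbol{k/(2k-1)}$ & $k/(2k-1)$\\
\addlinespace
Monotone & $k=2$ & $1/2$~\cite{Sak} & $1/2$ & $\mathbf{1-1/e}$ & $1-1/\mathrm e$\\
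& $k\ge3$ & $1/2$ & $1/2$ & $\boldsymbol{k/(2k-1)}$ & $k/(2k-1)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical overview}
As in~\cite{Top2}, we follow a potential that gives weight $1-\lambda$ to the current solution and weight $\lambda$ to a hybrid of this solution with an optimum. The weight $\lambda$ falls from the target ratio to zero, and greedy gains must pay for the decrease. Selecting an element of the optimum pays for less of it than selecting any other element. In a matroid both situations can occur at once, in different parts of the ground set, so a common selection speed is wasteful.

\medskip\noindent\textbf{One schedule per element.}
Suppose we are told that each element $e$ belongs to the optimum with probability $q_e$, where $q$ lies in the matroid polytope. We give $e$ total mass at most $q_e$, which ensures feasibility. We release this mass on a schedule that depends only on $q_e$. Elements with $q_e$ near one are filled almost immediately, and elements with small $q_e$ are filled gradually. The schedule is chosen so that every element pays for itself on average over its membership in the optimum.

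\medskip\noindent\textbf{Learning the probabilities.}
No such $q$ is given. However, a run with an arbitrary $q$ produces a vector $g$ such that its shortfall is at most $\langle g,\one_O-q\rangle$, where $O$ is the optimal support. Online gradient ascent on $q$ makes the average shortfall negligible. What remains is an inequality about a single element, which we prove using water-filling label distributions.

\subsection{Other related works and organization}
\noindent\textbf{Closest techniques.}
The local losses and the decreasing hybrid weight come from~\cite{Top2}, and water-filling on two labels is the proportional Top-2 rule of that paper. The fractional hybrid that we use and the coefficient $(1-\lambda)/(1+\lambda)$ both appear in~\cite{WWY}, where elements are selected through maximum-weight bases. The reduction to online linear optimization through a comparator-independent linear bound follows Pedramfar and Aggarwal~\cite{PA}. It was applied to $k$-submodular functions, with constant comparison weights, by Aggarwal~\cite{Agg}. Soma~\cite{Soma} had earlier used approachability without constraints. Our contribution is the element-dependent schedule, which joins these two lines, together with the local analysis that makes it tight.

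\medskip\noindent\textbf{Submodular maximization.}
For $k=1$ and a matroid, the optimal monotone ratio is $1-1/\mathrm e$~\cite{CCPV,NW}. The non-monotone ratio is at most $8/17$~\cite{FK}, so our guarantee of $1/2$ has no analogue for one label.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} defines the local certificates, and Section~\ref{sec:local} constructs them. Section~\ref{sec:frac} turns a certificate into a fractional algorithm. Sections~\ref{sec:matroid} and~\ref{sec:knap} treat matroids and knapsacks. Section~\ref{sec:hard} proves the lower bounds, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}
The function is given by a value oracle and matroids by independence oracles. Running times count oracle calls and arithmetic operations. We write $[a]_+=\max\{a,0\}$. For $s_e=0$, let $\Delta_{e,i}f(\mathbf s)$ be the change in $f$ when $e$ receives label $i$.

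\begin{theorem}[Ward and \v Zivn\'y~\cite{WZ}]\label{thm:WZ}
A function is $k$-submodular if and only if it satisfies both of the following.
\begin{enumerate}
\item \emph{Orthant submodularity:} $\Delta_{e,i}f(\mathbf s)\ge\Delta_{e,i}f(\mathbf t)$ whenever $\mathbf s\preceq\mathbf t$ and $t_e=0$.
\item \emph{Pairwise monotonicity:} $\Delta_{e,i}f(\mathbf s)+\Delta_{e,j}f(\mathbf s)\ge0$ whenever $s_e=0$ and $i\ne j$.
\end{enumerate}
\end{theorem}

Hence all marginals lie in $[-M,M]$, where $M=\max_{e,i}\Delta_{e,i}f(\zero)$. The vector of the $k$ marginals of an element lies in the cone
\[
\W=\{a\in\R^k:a_i+a_j\ge0\text{ for all }i\ne j\}.
\]
When we treat monotone functions, $\W$ denotes $\R^k_{\ge0}$ instead. For an assignment $\mathbf y$, the function $f_{\mathbf y}(\mathbf s)=f(\mathbf y\sqcup\mathbf s)-f(\mathbf y)$ on $V\setminus\supp(\mathbf y)$ is $k$-submodular and vanishes at $\zero$. It is monotone if $f$ is.

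\medskip\noindent\textbf{The multilinear extension.}
A \emph{fractional assignment} $x$ has a block $x_e\in\R_{\ge0}^k$ for each element, of mass $\bar x_e=\sum_ix_{e,i}\le1$. Draw $\mathbf r\sim x$ by independently giving each $e$ label $i$ with probability $x_{e,i}$, and label $0$ otherwise. Put $F(x)=\E f(\mathbf r)$~\cite{ZHW}.

The function $F$ is affine in each block. Its block gradient $\nabla_eF(x)$ is the expected marginal vector of $e$ at $\mathbf r$ with $e$ removed, so it lies in $\W$. If $x\le x'$, the samples can be coupled so that $\mathbf r\preceq\mathbf r'$. Therefore
\begin{equation}\label{eq:anti}
x\le x'\quad\Longrightarrow\quad\nabla F(x)\ge\nabla F(x').
\end{equation}
In particular, $F$ is concave along nonnegative directions.

\subsection{Local losses and certificates}
\begin{definition}[Local losses]
For $w\in\W$ and a probability vector $p$ on $[k]$, put $G=p\cdot w$ and
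\[
L_0=\max_{a\in\W,\ a\le w}(-p\cdot a),\qquad
L_j=\max_{a\in\W,\ a\le w}(a_j-p\cdot a)\quad(j\in[k]).
\]
\end{definition}

Here $w$ and $a$ represent the marginals at the current solution and at the hybrid. Thus $L_0$ bounds the loss from adding the element to the hybrid, and $L_j$ bounds the loss from overwriting its label $j$. Each loss is the value of a small linear program. Every feasible $a$ satisfies $|a_j|\le\max_iw_i$, so
\begin{equation}\label{eq:Ldiff}
|L_j-L_0|\le\max_iw_i.
\end{equation}

\begin{definition}[Certificate]\label{def:cert}
Let $\rho\in(0,1)$, let $\gamma:[0,\rho]\to(0,1]$ be nonincreasing, and put
\[
\sigma(\lambda)=1-\int_\lambda^\rho\frac{du}{\gamma(u)}.
\]
The pair $(\rho,\gamma)$ is a \emph{certificate} for $\W$ if $\sigma(0)\ge0$ and the following holds. Given $\lambda\in[0,\rho)$, $q\in[0,1]$, and $w\in\W$, one can compute in polynomial time a probability vector $p$ with
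\begin{equation}\label{eq:cert}
(1-\lambda)G\ \ge\ \lambda(1-q)L_0+\lambda qL_j+\gamma(\lambda)\bigl(1-q\sigma(\lambda)\bigr)[w_j]_+\qquad\text{for all }j\in[k].
\end{equation}
\end{definition}

\section{Local analysis of water-filling rules}\label{sec:local}
This section constructs certificates for the ratios $\alpha_k^{\mon}$ and $\alpha_k$. Both rely on one bound for $\sigma$.

\begin{lemma}\label{lem:time}
Let $\gamma(\lambda)$ be $1-\lambda$ or $(1-\lambda)/(1+\lambda)$. If $\sigma(0)\ge0$, $C\ge0$, and $\rho\le1/(1+C)$, then $\sigma(\lambda)\ge C\lambda/(1-\lambda)$ on $[0,\rho]$.
\end{lemma}
\begin{proof}
The difference of the two sides is nonnegative at $0$ and at $\rho$. Its derivative has the sign of $(1-\lambda)^2/\gamma(\lambda)-C$, which is decreasing in $\lambda$. So the difference attains its minimum at an endpoint.
\end{proof}

\subsection{Monotone functions}
\begin{proposition}\label{prop:mon}
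If $0<\rho\le\alpha_k^{\mon}$ and $\gamma(\lambda)=1-\lambda$, then $(\rho,\gamma)$ is a certificate for $\R_{\ge0}^k$.
\end{proposition}
\begin{proof}
We have $\sigma(0)=1+\ln(1-\rho)\ge0$. Put $\beta=\lambda q/(1-\lambda)$. Lemma~\ref{lem:time} with $C=(k-1)/k$ gives $\beta(k-1)/k\le q\sigma(\lambda)<1$. Since $L_0=0$ and $L_j\le(1-p_j)w_j$, it suffices to achieve
\[
G\ge(1+\beta/k-\beta p_j)\,w_j\qquad\text{for all }j.
\]
If $\beta=0$ or $w=0$, put all probability on a largest coordinate. Otherwise set
\[
p_j=[1+\beta/k-\ell/w_j]_+/\beta,
\]
with $p_j=0$ when $w_j=0$. Because $1+\beta/k>\beta$, some $\ell>0$ makes $\sum_jp_j=1$. Then $(1+\beta/k-\beta p_j)w_j\le\ell$, with equality if $p_j>0$. Jensen's inequality and $\sum_jp_j^2\ge1/k$ give
\[
G=\sum_{j:p_j>0}\frac{\ell\,p_j}{1+\beta/k-\beta p_j}\ge\frac{\ell}{1+\beta/k-\beta\sum_jp_j^2}\ge\ell.\qedhere
\]
\end{proof}

\subsection{Loss bounds for non-monotone functions}
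For the rest of this section, $\W$ is the pairwise monotone cone.

\begin{lemma}\label{lem:loss}
Suppose $1=w_1\ge\dots\ge w_k$ and $p_1\ge\dots\ge p_k$.
\begin{enumerate}
\item[(i)] $L_j\le w_j+L_0$ for all $j\in[k]$.
\item[(ii)] $L_0\le[2p_1-1]_+[w_l]_+$ for all $l\ge2$.
\item[(iii)] $L_j\le(1-p_j)w_j+[2p_1+p_2-1]_+[w_l]_+$ for all $j\in[k]$ and $l\ge3$.
\item[(iv)] If $p_1+p_2=1$, then $L_1\le2p_2$ and $L_2\le2p_1w_2$. If also $k\ge3$, then $L_1\le p_2(1+w_3)$ and $L_2\le p_1(w_2+w_3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $a\in\W$ with $a\le w$. Part (i) follows from $a_j\le w_j$.

Parts (ii) and (iii) are clear if $a\ge0$. Otherwise $a_i=-s<0$ for a unique $i$, and $s\le a_l\le w_l$ for all $l\ne i$. Then $-p\cdot a\le s(2p_i-1)$, which can be positive only for $i=1$. This proves (ii).

For (iii), write $a_j-p\cdot a=(1-p_j)a_j-\sum_{u\ne j}p_ua_u$. The term $-\sum_{u\ne j}p_ua_u$ is nonpositive if $i=j$, and is at most $s(2p_i+p_j-1)$ if $i\ne j$. In the latter case, the ordering of $p$ gives $2p_i+p_j\le p_1+p_2+p_3\le1$ when $i\ge3$. When $i\le2$, it gives $2p_i+p_j\le2p_1+p_2$, and $s\le w_l$. This proves (iii).

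In (iv), the two losses are $p_2(a_1-a_2)$ and $p_1(a_2-a_1)$. Use $a_1+a_2\ge0$ for the first pair of bounds, and $-a_1,-a_2\le a_3\le w_3$ for the second.
\end{proof}

\subsection{Truncated water-filling rule}
\begin{proposition}\label{prop:non}
If $0<\rho\le\alpha_k$ and $\gamma(\lambda)=(1-\lambda)/(1+\lambda)$, then $(\rho,\gamma)$ is a certificate for $\W$.
\end{proposition}
\begin{proof}
Since $\rho\le\rho_*$, we have $\sigma(0)=1+2\ln(1-\rho)+\rho\ge0$. Fix $\lambda<\rho$ and abbreviate $\gamma=\gamma(\lambda)$. Let $C=1$ for $k=2$, and $C=\max\{6/7,(k-1)/k\}$ for $k\ge3$. Then $\rho\le1/(1+C)$. Put
\[
\kappa=\max\{C,\,1-\lambda^2\},\qquad\theta=\frac{\kappa}{1+\lambda}.
\]
We have $\sigma(\lambda)\ge-2\ln(1-\lambda)-\lambda\ge\lambda+\lambda^2$. Together with Lemma~\ref{lem:time}, this gives
\begin{equation}\label{eq:sigma}
\frac{\lambda\kappa}{1-\lambda}\le\sigma(\lambda)\le1,\qquad\text{and hence}\qquad\lambda\theta\le\gamma\,\sigma(\lambda).
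\end{equation}
From $\lambda<7/13$ and $\max\{6/7,1-\lambda^2\}\le\kappa\le1$ we also obtain
\begin{equation}\label{eq:theta}
\theta>\tfrac12,\qquad\theta>\lambda,\qquad\theta\ge1-\lambda\ge\gamma,\qquad\theta(1-\theta)\le\frac{\lambda}{1+\lambda}.
\end{equation}

If $\max_iw_i\le0$, then $w=0$ and~\eqref{eq:cert} is trivial. Otherwise scale and relabel so that $1=w_1\ge\dots\ge w_k$, and write $y=w_2$. We construct $p$ with
\begin{align}
(1-\lambda)G-\lambda L_0&\ge\gamma,\tag{A}\label{eq:A}\\
(1-\lambda)G-\lambda L_j&\ge\gamma-\lambda\theta\qquad(j\in[k]).\tag{R}\label{eq:R}
\end{align}
Averaging these with weights $1-q$ and $q$ gives~\eqref{eq:cert}, by~\eqref{eq:sigma} and $[w_j]_+\le1$. By Lemma~\ref{lem:loss}(i), inequality~\eqref{eq:A} implies~\eqref{eq:R} whenever $w_j\le\theta$. So we only check~\eqref{eq:R} on the set $H=\{j:w_j>\theta\}$.

\medskip\noindent\emph{Case 1: $y\le0$.}
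Take $p_1=1$. Then $G=1$, $L_0\le0$, and $L_1=0$, which gives both inequalities.

\medskip\noindent\emph{Case 2: $0<y\le\theta$.}
Take $p_1=1/(1+\lambda)$ and $p_2=\lambda/(1+\lambda)$. Then $(1-\lambda)G=\gamma+\lambda\gamma y$ and $L_0\le\gamma y$, so~\eqref{eq:A} holds. For~\eqref{eq:R} with $j=1$, it suffices that $L_1\le\theta+\gamma y$. If $k=2$, then $\lambda<1/2$ and $L_1\le2\lambda/(1+\lambda)\le\theta$. If $k\ge3$, then $L_1\le\lambda(1+y)/(1+\lambda)$, and the claim follows from $\lambda+(2\lambda-1)y\le8/13<\kappa$.

\medskip\noindent\emph{Case 3: $y>\theta$.}
Now $|H|\ge2$. Use the \emph{water-filling} distribution
\[
p_j=[1-\ell/w_j]_+\quad(j\in H),\qquad p_j=0\quad(j\notin H),
\]
where $\ell\in(0,1)$ makes $\sum_jp_j=1$. Its support is $\{1,\dots,m\}$ for some $m\ge2$, and $p_1=1-\ell$. For $j\in H$ we have $(1-p_j)w_j\le\ell$, with equality if $j\le m$.

Write $G=p_1+(1-p_1)\bar y$. Here $\bar y$ is a weighted average of $w_2,\dots,w_m$, so $\bar y\ge w_m>\max\{\theta,\ell\}$. Considering $\ell\le\theta$ and $\ell\ge\theta$ separately and using~\eqref{eq:theta}, we get
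\begin{equation}\label{eq:G}
G\ge1-\ell+\ell\max\{\theta,\ell\}\ge1-\theta(1-\theta)\ge\frac1{1+\lambda}.
\end{equation}
If $p_1\le1/2$, then $L_0\le0$ and~\eqref{eq:A} follows. If $p_1>1/2$, then $L_0\le(2p_1-1)\bar y$. From $p_1+p_2\le1$ we get $p_1\le1/(1+y)\le1/(1+\lambda)$. Therefore
\[
(1-\lambda)G-\lambda L_0-\gamma\ge\bigl(1-(1+\lambda)p_1\bigr)(\bar y-\gamma)\ge0,
\]
and~\eqref{eq:A} holds again.

It remains to prove~\eqref{eq:R} for $j\in H$. Since $1-\lambda-\lambda\kappa\ge0$ by~\eqref{eq:sigma}, inequality~\eqref{eq:G} shows that it is enough to have
\begin{equation}\label{eq:ratio}
L_j\le\kappa G.
\end{equation}

\medskip\noindent\emph{Case 3a: $|H|=2$.}
Here $(p_1,p_2)=(1,y)/(1+y)$ and $G=(1+y^2)/(1+y)$. If $k=2$, then $L_1,L_2\le2y/(1+y)\le G$, which is~\eqref{eq:ratio}. If $k\ge3$, then $w_3\le\theta$, and Lemma~\ref{lem:loss}(iv) gives $L_1,L_2\le(y+\theta)/(1+y)$.

For $\lambda\ge49/95$ we have $4\kappa^2\lambda\ge1+\lambda$. Hence $y-\kappa y^2\le1/(4\kappa)\le\kappa-\theta$, which gives~\eqref{eq:ratio}. For $\lambda<49/95$ we check~\eqref{eq:R} directly. After multiplication by $1+y$, it follows from $\varphi(y)\ge0$, where
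\[
\varphi(y)=(1-\lambda)(1+y^2)-\lambda(y+\theta)-(\gamma-\lambda\theta)(1+y)=(y-\lambda)(y-\gamma)-\lambda y(y-\theta).
\]
This quadratic is convex, and $\varphi(\theta)\ge0$ by~\eqref{eq:theta}. Moreover,
\[
(1+\lambda)\varphi'(\theta)=(2-\lambda)\kappa-1-\lambda^2\ge\frac{5-6\lambda-7\lambda^2}{7}>0.
\]
So $\varphi(y)\ge0$ for all $y\ge\theta$.

\medskip\noindent\emph{Case 3b: $|H|\ge3$.}
Then $m\ge3$, because $m=2$ would give $\ell=y/(1+y)\le1/2<w_3$ and hence $p_3>0$. Put $D=[2p_1+p_2-1]_+$. Lemma~\ref{lem:loss}(iii) and the definition of $p$ give
\[
L_j\le\ell+Dw_m\quad(j\in H),\qquad
G=\sum_{i\le m}(w_i-\ell)=\ell\sum_{i\le m}\frac{p_i}{1-p_i}.
\]
If $D=0$, convexity gives $G\ge\ell m/(m-1)\ge\ell k/(k-1)$, and~\eqref{eq:ratio} follows. For $D>0$ we prove $7L_j\le6G$, which also implies~\eqref{eq:ratio}.

Suppose first that $m=3$, and write $w_3=u^2$ with $0<u\le1$. Then $D=p_1-p_3=\ell/u^2-\ell$, so $L_j\le\ell(2-u^2)$. Also $\ell=2/(1+1/y+1/u^2)$. By Cauchy--Schwarz and $u+1/u\ge2+(1-u)^2$,
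\[
\frac G\ell=\frac{(1+y+u^2)(u^{-2}+y^{-1}+1)}2-3\ge\frac{(u^{-1}+1+u)^2}{2}-3\ge\frac32+3(1-u)^2.
\]
Thus $(6G-7L_j)/\ell\ge25u^2-36u+13$. This is positive, since its discriminant is $-4$.

Suppose finally that $m\ge4$. Put $r=1-p_1-p_2$, so that $D=p_1-r>0$ and $r\ge2p_m$. Then $1=p_1+p_2+r>5p_m$. Hence $s:=w_m/\ell=1/(1-p_m)$ lies in $(1,5/4)$. With $v_i=1-p_i$, we have
\[
L_j/\ell\le1+s(p_1-r),\qquad G/\ell\ge1/v_1+1/v_2-2+rs.
\]
Substituting $p_1=1-v_1$ and $r=v_1+v_2-1$, and applying the AM--GM inequality, gives
\begin{align*}
\frac{7L_j-6G}{\ell}&\le19+20s-\Bigl(20sv_1+\frac6{v_1}\Bigr)-\Bigl(13sv_2+\frac6{v_2}\Bigr)\\
&\le19+20s-2(\sqrt{120}+\sqrt{78})\sqrt s\ \le\ 19+20s-39.5\sqrt s.
\end{align*}
The last expression is convex in $\sqrt s$. It is negative at $\sqrt s=1$ and at $\sqrt s=9/8$, and hence for all $s\in(1,5/4)$.
\end{proof}

\section{The scheduled greedy algorithm}\label{sec:frac}
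Let $P\subseteq[0,1]^V$ be a down-closed polytope that contains all unit vectors and over which we can optimize linear functions in polynomial time. Let $\mathbf o$ maximize $f$ among assignments whose support has its indicator vector in $P$. Write $O=\supp(\mathbf o)$ and $\OPT=f(\mathbf o)$. Then $M\le\OPT$. If $M=0$, then $f$ is constant, so assume $M>0$.

Fix a certificate $(\rho,\gamma)$ and $\eps\in(0,1)$. Put $N=\lceil1/\eps\rceil$ and $\omega=\rho/N$. For $0\le t<N$, define
\[
\lambda_t=\rho-(t+1)\omega,\qquad\sigma_0=1,\qquad\sigma_{t+1}=\sigma_t-\frac{\omega}{\gamma(\lambda_t)}.
\]
Since $\gamma$ is nonincreasing, $\sigma_t>\sigma_{t+1}\ge\sigma(\lambda_t)\ge0$. Given $q\in P$, the \emph{schedule} of an element $e$ is
\[
\xi_{e,0}=0,\qquad\xi_{e,t}=\frac{q_e(1-\sigma_t)}{1-q_e\sigma_t}\quad(1\le t\le N),\qquad\mu_{e,t}=\xi_{e,t+1}-\xi_{e,t}.
\]
It is nondecreasing in $t$, and $\xi_{e,N}\le q_e$. The product $(1-q_e\sigma_t)(1-\xi_{e,t})$ equals $1-q_e$ for every $t$. Comparing consecutive values of $t$ gives
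\begin{equation}\label{eq:sched}
q_e\,\omega\,(1-\xi_{e,t+1})=\gamma(\lambda_t)(1-q_e\sigma_t)\,\mu_{e,t}.
\end{equation}

Algorithm~\ref{alg:run} follows these schedules. Algorithm~\ref{alg:outer} calls it repeatedly and updates $q$ by online gradient ascent~\cite{Zin}, with a Frank--Wolfe loop as an approximate projection. The remaining parameters are
\[
\delta=\frac{\eps M}{n},\quad\eta=\frac{\eps}{8nM},\quad\tau=\frac{\eps^2}{8n},\quad R=\Bigl\lceil\frac{4n^2}{\eps^2}\Bigr\rceil,\quad J=\Bigl\lceil\frac{2n^2}{\eps^2}\ln\frac{2RNn^2k}{\eps}\Bigr\rceil.
\]

\begin{algorithm}[H]
\caption{Scheduled greedy for a given $q\in P$}\label{alg:run}
\begin{algorithmic}[1]
\State $x\gets0$, $g\gets0$.
\For{$t=0,\dots,N-1$}
\ForAll{$e\in V$, one at a time}
\State Draw $J$ samples from $x$, remove $e$ from each, and average the marginal vectors of $e$.
\State Add $\delta$ to every coordinate of this average, and call the result $w$.
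\State Compute $p$ satisfying~\eqref{eq:cert} for $(\lambda_t,q_e,w)$, and compute $L_0,\dots,L_k$.
\State $x_e\gets x_e+\mu_{e,t}\,p$.
\State $g_e\gets g_e+\max_{j\in[k]}\bigl\{\lambda_t\mu_{e,t}(L_j-L_0)+\omega(1-\xi_{e,t+1})[w_j]_+\bigr\}$.\label{line:g}
\EndFor
\EndFor
\State \Return $(x,g)$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{Learning the schedule}\label{alg:outer}
\begin{algorithmic}[1]
\State $q^1\gets0$.
\For{$r=1,\dots,R$}
\State Run Algorithm~\ref{alg:run} on $q^r$ to obtain $(x^r,g^r)$.
\State $z\gets q^r+\eta g^r$, $u\gets q^r$.
\While{a maximizer $v\in P$ of $\langle z-u,v\rangle$ has $\langle z-u,v-u\rangle>\tau$}
\State $u\gets u+(\tau/n)(v-u)$.
\EndWhile
\State $q^{r+1}\gets u$.
\EndFor
\State \Return $x^r$ for a uniformly random $r\in\{1,\dots,R\}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:frac}
Algorithm~\ref{alg:outer} runs in time polynomial in $n$, $k$, and $1/\eps$. Its output $x$ satisfies $\bar x\in P$ and $\E F(x)\ge(\rho-8\eps)\OPT$.
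\end{theorem}

Every estimate $w$ belongs to $\W$ and has entries of absolute value at most $2M$. Call it \emph{accurate} if $\nabla_eF(x)\le w\le\nabla_eF(x)+2\delta\one$ at the moment it is formed. The theorem rests on the following bound for a single run.

\begin{lemma}\label{lem:run}
Algorithm~\ref{alg:run} returns $(x,g)$ with $\bar x\le q$ and $|g_e|\le4M$ for all $e$. If all its estimates are accurate, then
\[
F(x)\ge(\rho-\eps)\OPT-\langle g,\one_O-q\rangle-2\eps M.
\]
\end{lemma}
\begin{proof}
The final mass of $e$ is $\xi_{e,N}\le q_e$. By~\eqref{eq:Ldiff}, we have $|g_e|\le2M\sum_t(\mu_{e,t}+\omega)\le4M$.

Define the hybrid $h=h(x)\ge x$ by placing the unused mass $1-\bar x_e$ of each $e\in O$ on its optimal label $o_e$. Consider the potential
\[
\Phi=(1-\lambda)F(x)+\lambda F(h).
\]
We use $\lambda=\lambda_t$ during stage $t$ and lower $\lambda$ by $\omega$ between stages. Initially $\Phi=(1-\lambda_0)f(\zero)+\lambda_0\OPT\ge(\rho-\eps)\OPT$. At the end $\Phi=F(x)$, because $\lambda_{N-1}=0$.

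Consider the update of $e$ in stage $t$, and abbreviate $\mu=\mu_{e,t}$. The vector $a=\nabla_eF(h)$ lies in $\W$, and $a\le w$ by~\eqref{eq:anti}. Since $F$ is affine in block $e$, the value $F(x)$ increases by at least $\mu(G-2\delta)$. The value $F(h)$ changes by $\mu\,p\cdot a$ if $o_e=0$, and by $\mu(p\cdot a-a_{o_e})$ otherwise. In both cases, the change in $\Phi$ is at least
\[
\mu\bigl((1-\lambda_t)G-\lambda_tL_{o_e}\bigr)-2\delta\mu.
\]

Lowering $\lambda$ after stage $t$ costs $\omega(F(h)-F(x))$. Pass from $x$ to $h$ one block at a time. Each intermediate point dominates every point at which an estimate was formed in this stage. By~\eqref{eq:anti}, the cost is therefore covered by charging
\[
\omega(1-\xi_{e,t+1})[w_{o_e}]_+
\]
to each $e\in O$, where $w$ is the estimate for $e$ in stage $t$. These charges are nonnegative, so we may also impose them after the last stage.

Let $A=\mu((1-\lambda_t)G-\lambda_tL_0)$, and let $\Gamma$ be the increment of $g_e$ in line~\ref{line:g}. Including its charge, the pair $(e,t)$ contributes at least $A-\one_O(e)\Gamma-2\delta\mu$ to $\Phi$. By~\eqref{eq:sched},
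\[
A-q_e\Gamma=\mu\min_{j\in[k]}\Bigl\{(1-\lambda_t)G-\lambda_t(1-q_e)L_0-\lambda_tq_eL_j-\gamma(\lambda_t)(1-q_e\sigma_t)[w_j]_+\Bigr\}.
\]
This is nonnegative by~\eqref{eq:cert}, since $\sigma_t\ge\sigma(\lambda_t)$. The contribution of $(e,t)$ is thus at least $(q_e-\one_O(e))\Gamma-2\delta\mu$. Summing over $e$ and $t$, and using $\sum_{e,t}\mu_{e,t}\le n$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Every $q^r$ lies in $P$. Since $P$ is down-closed, so does every $\bar x^r$.

The while loop starts with $\|z-u\|^2\le16nM^2\eta^2\le1$. Each iteration decreases this quantity by at least $\tau^2/n$, so there are at most $n/\tau^2$ iterations. This proves the time bound. On exit, $\langle z-u,\one_O-u\rangle\le\tau$. Hence
\begin{align*}
\|q^{r+1}-\one_O\|^2&\le\|z-\one_O\|^2+2\tau\\
&\le\|q^r-\one_O\|^2-2\eta\langle g^r,\one_O-q^r\rangle+16nM^2\eta^2+2\tau.
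\end{align*}
Telescoping gives, for every outcome of the sampling,
\[
\frac1R\sum_{r=1}^R\langle g^r,\one_O-q^r\rangle\le\frac{n}{2\eta R}+8nM^2\eta+\frac\tau\eta\le3\eps M.
\]
By Hoeffding's inequality and a union bound, all $RNn$ estimates are accurate with probability at least $1-\eps/n$. In that event, Lemma~\ref{lem:run} shows that the average of the values $F(x^r)$ is at least $(\rho-\eps)\OPT-5\eps M$. Otherwise it is at least $-nM$. The failure event therefore costs at most $\eps(\OPT+M)$ in expectation. Since $M\le\OPT$, the theorem follows.
\end{proof}

From now on, $\alpha$ denotes $\alpha_k$ in general and $\alpha_k^{\mon}$ for monotone $f$. Choose a rational $\rho\in[\alpha-\eps,\alpha]$. Propositions~\ref{prop:mon} and~\ref{prop:non} and Theorem~\ref{thm:frac} then give
\begin{equation}\label{eq:frac}
\E F(x)\ge(\alpha-9\eps)\OPT.
\end{equation}

\section{Single matroid constraints}\label{sec:matroid}
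Let $\mathcal M$ be a matroid on $V$, and let $P(\mathcal M)$ be the convex hull of the indicator vectors of its independent sets. Our algorithm enumerates all feasible assignments $\mathbf y$ that label one element. For each, it contracts that element, deletes loops, and runs Algorithm~\ref{alg:outer} on $f_{\mathbf y}$ with $\eps=1/(27n)$. It rounds the result and adds $\mathbf y$. Finally, it returns the best of these assignments and $\zero$.

\begin{theorem}\label{thm:matroid}
This algorithm runs in time polynomial in $n$ and $k$. It returns an assignment $\mathbf s$ with independent support and $\E f(\mathbf s)\ge\alpha\OPT$.
\end{theorem}

The rounding is that of Zhou, Huang, and Wang~\cite{ZHW}.

\begin{lemma}\label{lem:round}
Given $x$ with $\bar x\in P(\mathcal M)$, one can sample in polynomial time an assignment $\mathbf s$ with independent support $S$ such that $\E f(\mathbf s)\ge F(x)$. Moreover, $\Pr[e\in S]=\bar x_e$ and $\Pr[e,e'\in S]\le\bar x_e\bar x_{e'}$ for $e\ne e'$.
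\end{lemma}
\begin{proof}
Randomized pipage or swap rounding~\cite{CCPV,CVZ} turns $\bar x$ into an independent set $S$ with these two probability bounds, without consulting any objective. For every submodular set function, the expected value of $S$ is at least the multilinear extension at $\bar x$. No sign assumption is needed for this, since one may add a constant to the function.

Independently draw a label for each $e$ from $x_e/\bar x_e$, or arbitrarily if $\bar x_e=0$. Once the labels are fixed, $f$ is a submodular function of the support. The multilinear extension of this function at $\bar x$ has mean $F(x)$ over the labels. Give the elements of $S$ their drawn labels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Subtracting $f(\zero)\ge0$ only strengthens the claim, so assume $f(\zero)=0$ and $\OPT>0$. By orthant submodularity, some one-element restriction $\mathbf y$ of an optimum has $f(\mathbf y)\ge\OPT/n$. The contracted instance for $\mathbf y$ has optimal value $\OPT-f(\mathbf y)$. The function $f_{\mathbf y}$ may take negative values, which~\eqref{eq:frac} permits. By~\eqref{eq:frac} and Lemma~\ref{lem:round}, this branch has expected value at least
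\[
f(\mathbf y)+\Bigl(\alpha-\frac1{3n}\Bigr)\bigl(\OPT-f(\mathbf y)\bigr)\ge\alpha\OPT+(1-\alpha)f(\mathbf y)-\frac{\OPT}{3n}\ge\alpha\OPT.
\]
The last step uses $\alpha<2/3$.
\end{proof}

\section{Knapsack constraints}\label{sec:knap}
We now impose $d\ge1$ further constraints $\sum_{e\in\supp(\mathbf s)}c_i(e)\le1$, with nonnegative rational costs. The free matroid gives the pure knapsack problem. Large elements are handled by partial enumeration, as in~\cite{KST}.

Fix $\eps\le1/20$, and put $\zeta=\eps^3/d^2$ and $K=\lceil d/(\eps\zeta)\rceil$. For every feasible $\mathbf y$ with at most $K$ labeled elements, do the following.
\begin{enumerate}
\item Contract $\supp(\mathbf y)$. Delete all loops, and all elements whose cost in some knapsack exceeds $\zeta$ times its remaining budget. Rescale the positive remaining budgets to one, and drop the knapsacks whose remaining budget is zero.
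\item Run Algorithm~\ref{alg:outer} on $f_{\mathbf y}$ over the intersection of the residual matroid polytope with the residual budget inequalities, obtaining $x$. Linear optimization over this polytope is polynomial by the ellipsoid method.
\item Round $(1-\eps)x$ to $\mathbf s$ by Lemma~\ref{lem:round}. Record $\mathbf y$, and also record $\mathbf y\sqcup\mathbf s$ if it is feasible.
\end{enumerate}
Return the best recorded assignment.

\begin{theorem}\label{thm:knap}
For fixed $d$ and $\eps$, this algorithm runs in polynomial time and has expected value at least $(\alpha-16\eps)\OPT$.
\end{theorem}
\begin{proof}
Again assume $f(\zero)=0$. If an optimum $\mathbf o$ labels at most $K$ elements, it is recorded. Otherwise order its labeled elements greedily by marginal gain, and let $\mathbf y$ consist of the first $K$. Every later element has marginal gain at most $f(\mathbf y)/K\le\OPT/K$ at $\mathbf y$, with its optimal label. At most $d/\zeta$ of these elements are deleted. The residual optimal value $\OPT'\ge0$ therefore satisfies
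\[
\OPT-f(\mathbf y)-\eps\OPT\le\OPT'\le\OPT-f(\mathbf y).
\]
Concavity along rays,~\eqref{eq:frac}, and Lemma~\ref{lem:round} give $\E f_{\mathbf y}(\mathbf s)\ge(\alpha-10\eps)\OPT'$.

Condition on $x$, and let $Y_i$ be the rescaled cost of $\mathbf s$ in knapsack $i$. By Lemma~\ref{lem:round}, $Y_i$ has mean at most $1-\eps$ and variance at most $\zeta$. By Chebyshev's inequality, the event $Z$ that some budget is exceeded has probability at most $d\zeta/\eps^2=\eps/d$.

Split $\supp(\mathbf s)$ into feasible pieces, starting a new piece whenever the next element does not fit. Every piece except the last has cost above $1/2$ in some knapsack. Orthant submodularity thus gives $f_{\mathbf y}(\mathbf s)\le(1+2\sum_iY_i)\OPT'$. Since $\E[Y_i\one_Z]\le\Pr[Z]+\sqrt\zeta$, we obtain
\[
\E[f_{\mathbf y}(\mathbf s)\one_Z]\le\bigl((1+2d)\eps/d+2d\sqrt\zeta\bigr)\OPT'\le5\eps\OPT'.
\]
The branch therefore records an assignment of expected value at least
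\[
f(\mathbf y)+(\alpha-15\eps)\OPT'\ge(\alpha-16\eps)\OPT.\qedhere
\]
\end{proof}

Theorems~\ref{thm:matroid} and~\ref{thm:knap} prove Theorem~\ref{thm:main}.

\section{Oracle lower bounds}\label{sec:hard}
Call a number $\nu$ a \emph{barrier} for a class of functions if, for every fixed $\eps>0$, each randomized $(\nu+\eps)$-approximation under a cardinality constraint needs exponentially many value queries. A cardinality constraint is both a matroid and a knapsack constraint, and it may be vacuous. We write $X_i=\{e:s_e=i\}$ for the label classes of an assignment $\mathbf s$.

Two barriers are known. First, for every fixed $k\ge2$, the number $k/(2k-1)$ is a barrier for nonnegative monotone $k$-submodular functions, even without a constraint~\cite[Theorem~1.1]{Chen}. Second, $1/2$ is a barrier for nonnegative functions with $k=2$~\cite{WZ}. Indeed, it is the unconstrained oracle barrier for nonnegative symmetric submodular functions $\phi$~\cite{FMV}. For such $\phi$, the function $\phi(X_1)+\phi(X_2)$ is $2$-submodular with maximum $2\max\phi$.

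The remaining barriers come from one family of instances.

\begin{theorem}\label{thm:hard}
For every $k\ge2$:
\begin{enumerate}
\item[(i)] $1-1/\mathrm e$ is a barrier for monotone $k$-submodular functions with $f(\zero)=0$;
\item[(ii)] $\rho_*$ is a barrier for $k$-submodular functions with $f(\zero)=0$;
\item[(iii)] $2^{2/3}-1$ is a barrier for nonnegative $k$-submodular functions with $f(\zero)=0$.
\end{enumerate}
\end{theorem}

Part (i) is the classical bound of~\cite{NW}. The proof uses the hidden-set method of~\cite{FMV,Von}. The idea of subtracting a modular term from a hard monotone function comes from regularized submodular maximization~\cite{SVW}.

\begin{proof}
Fix an integer $m\ge2$, a number $\beta\in[0,1]$, and $\delta\in(0,1/2)$. Let $n=mB$, where $B$ is the cardinality bound, and let $O\subseteq V$ be a uniformly random set of size $B$. For $S\subseteq V$, put
\[
b=\frac{|S\cap O|}{B},\qquad b'=\frac{|S\setminus O|}{n-B},\qquad u=\frac{|S|}{n}=\frac{b+(m-1)b'}m.
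\]
Define $\phi_O(S)=1-\psi(b,b')$, where
\[
\psi(b,b')=\begin{cases}(1-u)^m,&b\le b'+\delta,\\ (1-b'-\delta/m)^{m-1}(1-b+\delta-\delta/m),&b\ge b'+\delta.\end{cases}
\]
The two formulas and their gradients agree on the line $b=b'+\delta$. In each region, both partial derivatives are nonpositive and nondecreasing in each variable. Thus $\phi_O$ is monotone and submodular. The AM--GM inequality gives $\psi\le(1-u)^m$, so $\phi_O(S)\ge u$. Also $\phi_O(\emptyset)=0$ and $\phi_O(O)\ge1-\delta$.

Now define
\[
f_O(\mathbf s)=(1+\beta)\,\phi_O(X_1)+\frac\beta B\bigl(|X_2|+\dots+|X_k|-|X_1|\bigr).
\]
This function is orthant submodular. Label $1$ has marginal at least $-\beta/B$, and every other label has marginal $\beta/B$. So $f_O$ is $k$-submodular by Theorem~\ref{thm:WZ}. It is monotone if $\beta=0$. It is nonnegative if $\beta m\le1+\beta$, because $\phi_O(S)\ge u$. Giving label $1$ to all of $O$ shows that $\OPT\ge1-2\delta$. Every feasible assignment has value at most $3$.

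Let $f^\circ$ be defined in the same way, with $1-(1-u)^m$ in place of $\phi_O$. It does not depend on $O$. A feasible assignment with $|X_1|=tB$ has $f^\circ$-value at most
\[
\nu(m,\beta)=\max_{0\le t\le1}\Bigl\{(1+\beta)\bigl(1-(1-t/m)^m\bigr)+\beta(1-2t)\Bigr\}.
\]
The two functions can differ on an assignment only if its class $X_1$ has $b-b'>\delta$. As $b-b'=\frac m{m-1}(b-u)$, this requires $b-u>\delta/2$. For a fixed assignment, that event has probability at most $\mathrm e^{-\delta^2B/2}$, by Hoeffding's inequality for sampling without replacement.

Consider an algorithm making at most $Q$ queries. Fix its random bits and run it on $f^\circ$. With probability at least $1-(Q+1)\mathrm e^{-\delta^2B/2}$ over $O$, the two functions agree on all its queries and on its output. In that case it behaves identically on $f_O$. Its expected value on $f_O$ is therefore at most
\[
\nu(m,\beta)+3(Q+1)\mathrm e^{-\delta^2B/2}.
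\]
Since $\delta$ is arbitrary, $\nu(m,\beta)$ is a barrier.

For (i), take $\beta=0$ and let $m\to\infty$.

For (ii), take $\beta=(1-\rho_*)/(1+\rho_*)$ and let $m\to\infty$. The expression being maximized converges uniformly to $(1+\beta)(1-\mathrm e^{-t})+\beta(1-2t)$. This concave function is maximized where $\mathrm e^{-t}=1-\rho_*$, that is, at $t=(1+\rho_*)/2$. Its value there is $(1+\beta)\rho_*-\beta\rho_*=\rho_*$.

For (iii), take $m=4$ and $\beta=1/3$, so that $f_O$ is nonnegative. With $s=1-t/4$, the expression equals $-1+\frac83s-\frac43s^4$. Its maximum is attained at $s^3=1/2$ and equals $2^{2/3}-1$.
\end{proof}

Together with the two known barriers, this proves Theorem~\ref{thm:tight}.

\section{Conclusions and future directions}\label{sec:concl}
Scheduling each element by a learned probability reduces constrained $k$-submodular maximization to an inequality about one element. This determines the oracle threshold under matroid and knapsack constraints for every $k\ge2$, both for monotone functions and for all functions with $f(\zero)\ge0$. In particular, the ratio $1/2$ is attainable under every matroid.

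The main open case is that of nonnegative non-monotone functions with $3\le k\le7$. There the threshold lies between $\rho_*$ and $\min\{k/(2k-1),\,2^{2/3}-1\}$. By Theorem~\ref{thm:hard}(ii), any improvement on $\rho_*$ must use nonnegativity away from $\zero$.

Our algorithm is also much slower than the combinatorial algorithms of~\cite{Top2}. It would be useful to reach the same ratios with few queries, or deterministically.

\end{document}
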